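\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\calI}{\mathcal{I}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dks}{D$k$S}

\begin{document}
\title{A Short Proof of Hardness of Approximation of Multi-LCS\\ over Small Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Multi-LCS problem asks for a longest common subsequence of arbitrarily many strings of length $N$. Bhangale, Chakraborty and Kumar [APPROX'20] gave a reduction from densest $k$-subgraph to Multi-LCS over a small alphabet. They deduced that, under the Exponential Time Hypothesis, Multi-LCS over an alphabet of size $N^{o(1)}$ is hard to approximate within a growing factor.

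We give a short proof of both results. We label the vertices of an $n$-vertex graph by single symbols from an alphabet of size $O(\varepsilon^{-2})$, and show that in a variant of Maier's classical reduction the optimum is then within $\varepsilon n$ of the clique number. The reduction is deterministic and its analysis uses no outside result. It also yields stronger statements: the alphabet size in the reduction from densest $k$-subgraph drops to its cube root, and the hardness needs only $\mathtt{P}\ne\mathtt{NP}$.
\end{abstract}

\section{Introduction}
The length of a \emph{longest common subsequence} (LCS) is a basic measure of similarity between strings. For two strings it can be computed in quadratic time~\cite{WF74}. When the number of strings is part of the input, the problem is called \emph{Multi-LCS}, and it is NP-hard already for binary strings~\cite{Maier78}.

How well Multi-LCS can be approximated depends on the alphabet $\Sigma$. Repeating the best single symbol achieves the factor $1/|\Sigma|$. Over large alphabets, Jiang and Li~\cite{JL95} showed that the problem is as hard to approximate as Max-Clique, but their reduction spends one symbol on each vertex. Bhangale, Chakraborty and Kumar~\cite{BCK20} brought the alphabet size down to $N^{o(1)}$, where $N$ is the length of the strings. Assuming the Exponential Time Hypothesis (ETH), they ruled out a polynomial time $1/f(N)$-approximation over such an alphabet, for some growing function $f(N)=N^{o(1)}$.

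In this paper we give a much shorter proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:hardness}
There is an absolute constant $C$ with the following property. Let $f$ be an integer-valued function, computable in time $\poly(N)$, with $2\le f(N)\le N^{o(1)}$. Then $\frac{1}{f(N)}$-approximate Multi-LCS is NP-hard for strings of length $N$ over an alphabet of size at most $f(N)^C$.
\end{theorem}

ETH implies $\mathtt{P}\ne\mathtt{NP}$, so any growing $f$ gives \cite[Theorem~1.1]{BCK20}. This covers the factor $N^{1/(\log\log N)^{\Theta(1)}}$ that comes out of the proof there. We also reprove the main reduction \cite[Theorem~1.2]{BCK20}, which starts from the densest $k$-subgraph problem (\dks, defined in Section~\ref{sec:prelims}) and has alphabet size $O(\beta^{-6})$.

\begin{theorem}\label{thm:dks}
Let $k/n=\beta(n)/\gamma(n)$ with $0<\beta<\gamma\le 1$. There is a deterministic polynomial time reduction from $(\gamma^2/4)$-\dks$(k,n)$ to $2\gamma$-approximate Multi-LCS over an alphabet of size $O(\beta^{-2})$.
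\end{theorem}

We derive both theorems from one statement. Write $\omega(G)$ for the clique number of a graph $G$, and $\lcs(\calI)$ for the length of an LCS of a set of strings $\calI$.

\begin{theorem}\label{thm:clique}
Given a graph $G$ on $n$ vertices and a rational $\varepsilon\in(0,1)$, one can construct in deterministic polynomial time a set $\calI$ of strings of length at most $2n$, over at most $\lceil 72/\varepsilon^2\rceil$ symbols, such that
\[ \omega(G)\le \lcs(\calI)<\omega(G)+\varepsilon n. \]
\end{theorem}

\subsection{Techniques}
The proof in~\cite{BCK20} replaces each symbol of the Jiang--Li instance by a block cut from a long-distance synchronization string. A common subsequence may use only part of a block, and may spread that part over several other blocks. The analysis therefore selects heavily used blocks, sorts their partial alignments into sparse and dense cases, prunes the sparse intervals, and estimates the density of the remaining subgraph.

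We keep from~\cite{BCK20} the idea of using a string that aligns badly with itself, and of discarding the intervals where an alignment goes wrong. But we use no blocks. Vertex $i$ is just position $i$ of one string $S$, and a random $S$ will do. Given a common subsequence $Z$, we look at \emph{all} its embeddings in $S$, and call a symbol of $Z$ \emph{pinned} if they all put it in the same position. Nearly every symbol is pinned, since the leftmost and rightmost embeddings match $S$ with itself. If two pinned symbols sit on non-adjacent vertices, then the input string for that pair forces \emph{every} symbol between them to move. This again matches $S$ with itself, so we can afford to discard such intervals. What remains is a clique.

\subsection{Related works}
\subsubsection{Results on LCS and self-matching strings}
Our strings are a trimmed form of the edge strings in Maier's reduction from Vertex Cover~\cite{Maier78}. The compendium~\cite{CK} lists Multi-LCS over a fixed alphabet as APX-complete. That statement concerns some constant factor, whereas Theorem~\ref{thm:hardness} applies to every constant factor and to growing ones. On the algorithmic side, Das and Saha~\cite{DS22} approximate Multi-LCS in time exponential in the number of strings. We know of no proof of the results of~\cite{BCK20} other than the original one.

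The property we need from $S$ is a one-sided version of the \emph{self-matching} property of Haeupler and Shahrasbi~\cite{HS17}. They showed by a first moment argument that random strings have it, and derandomized this using limited independence. For constant $\varepsilon$, Cheng et al.~\cite{CHLSW19} construct the stronger $\varepsilon$-synchronization strings over $O(\varepsilon^{-2})$ symbols. We need sub-constant $\varepsilon$ too, so we repeat the first moment argument and derandomize it by the standard method of conditional expectations.

\subsubsection{Hardness results for densest $k$-subgraph and Max-Clique}
The source of hardness in~\cite{BCK20} is Manurangsi's ETH-based theorem on \dks~\cite{Man17}. (The current arXiv version of~\cite{Man17} reports that ETH has been refuted, and adopts a weaker hypothesis. None of our theorems depends on the status of ETH.) Since our analysis produces a clique and not only a dense subgraph, we can use instead the classical NP-hardness of approximating Max-Clique~\cite{FGLSS96,AS98,ALMSS98,AFWZ95}.

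\section{Preliminaries}\label{sec:prelims}
\paragraph*{Notations:} We write $[i,j]=\{i,i+1,\ldots,j\}$ and $[n]=[1,n]$. For a string $S=s_1\cdots s_n$ and a set $A\subseteq[n]$, the subsequence of $S$ on the positions in $A$ is denoted by $S_A$. Parameters such as $\beta(n)$ and $\gamma(n)$ are taken to be rational and computable in time $\poly(n)$.

\subsection{Longest Common Subsequence}
\begin{problem}[$\kappa$-approximate Multi-LCS]
The input is a set $\calI$ of strings of length $N$ and an integer $\ell$. It is a YES instance if $\lcs(\calI)\ge\ell$, and a NO instance if $\lcs(\calI)<\kappa\ell$. The task is to tell the two apart.
\end{problem}

Strings of length at most $N$ can be brought to length exactly $N$ with two new symbols. Duplicate one string, pad the duplicate with the first new symbol, and pad all other strings with the second. Neither new symbol occurs in every string, so $\lcs$ is unchanged.

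\begin{definition}[Embedding]
An \emph{embedding} of $Z=z_1\cdots z_L$ in $S=s_1\cdots s_n$ is a strictly increasing map $p:[L]\to[n]$ with $s_{p(t)}=z_t$ for all $t$.
\end{definition}

\begin{definition}[Self-matching]
A \emph{chain} of size $d$ is a sequence of pairs $(x_1,y_1),\ldots,(x_d,y_d)$ in $[n]^2$, strictly increasing in both coordinates, with $x_h<y_h$ for all $h$. It is a \emph{self-matching} of $S$ if $s_{x_h}=s_{y_h}$ for all $h$. The largest size of a self-matching of $S$ is denoted by $D(S)$.
\end{definition}

\subsection{Densest $k$-Subgraph and Max-Clique}
The \emph{density} of a set of $k\ge2$ vertices is the number of edges inside it divided by $\binom k2$.

\begin{problem}[$\gamma$-\dks$(k,n)$]
The input is a graph on $n$ vertices. It is a YES instance if it has a clique of size $k$, and a NO instance if every set of $k$ vertices has density at most $\gamma$. The task is to tell the two apart.
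\end{problem}

The only outside result in our proofs is the following form of the hardness of Max-Clique. It is not used for Theorems~\ref{thm:dks} and~\ref{thm:clique}.

\begin{theorem}[\cite{FGLSS96,AS98,ALMSS98,AFWZ95}]\label{thm:pcp}
There are rationals $0<b<a<1$, an integer $c\ge 1$, and a deterministic algorithm that does the following. Given a 3-CNF formula $\varphi$ and an integer $r\ge1$, it outputs in time $\poly(2^r|\varphi|)$ a graph $G$ on $n\le(2^r|\varphi|)^c$ vertices, such that $\omega(G)\ge a^rn$ if $\varphi$ is satisfiable, and $\omega(G)\le b^rn$ otherwise.
\end{theorem}

The case $r=1$ is the PCP theorem stated for cliques. The general case is its amplification by the derandomized graph product of~\cite{AFWZ95}, whose vertices are the $r$-vertex walks in a constant degree expander. If the nontrivial normalized eigenvalues are at most $\lambda$ in absolute value, this product turns a relative clique size $\mu$ into one that is at most $(\mu+2\lambda)^r$ and, for $\mu>6\lambda$, at least $(\mu-2\lambda)^r$. One takes $\lambda$ to be a small constant. See \cite[Section~3]{HLW06} for an exposition.

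\section{Reduction}
In this section we prove Theorem~\ref{thm:clique} and then deduce Theorems~\ref{thm:dks} and~\ref{thm:hardness}.

\paragraph*{From Max-Clique to Multi-LCS.} Let $G$ be a graph on the vertex set $[n]$, and let $S=s_1\cdots s_n$ be any string. The instance $\calI$ consists of $S$ and, for each pair $i<j$ of non-adjacent vertices, the string
\[ T_{ij}=S_{[1,j]\setminus\{i\}}\;S_{[i,n]\setminus\{j\}}. \]
We call these two factors the \emph{left part} and the \emph{right part} of $T_{ij}$. All strings have length at most $2n$.

\paragraph*{Choosing $S$ over a small alphabet.} The error of the reduction will be at most $3D(S)$, so we want $D(S)$ to be small.

\begin{lemma}\label{lem:string}
For every $n\ge 1$ and rational $\delta\in(0,1)$ there is a string $S$ of length $n$, over $q=\lceil 8/\delta^2\rceil$ symbols, with $D(S)<\delta n$. It can be found deterministically in time polynomial in $n$ and the bit length of $\delta$.
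\end{lemma}
\begin{proof}
Let $d=\lceil\delta n\rceil$ and choose $S\in[q]^n$ uniformly at random. In a chain, $y_h$ exceeds $x_h$ and all positions in earlier pairs. Hence a fixed chain of size $d$ is a self-matching with probability $q^{-d}$. The expected number of self-matchings of size $d$ is thus at most
\[ \binom nd^2q^{-d}\le\Big(\frac{e^2}{\delta^2q}\Big)^d<1. \]
So some $S$ has $D(S)\le d-1<\delta n$. Appendix~\ref{sec:derand} finds one by conditional expectations.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
$\lcs(\calI)\ge\omega(G)$.
\end{lemma}
\begin{proof}
Let $K$ be a clique. We check that the subsequence $S_K$ of $S$ occurs in each $T_{ij}$. At least one of $i,j$ is outside $K$. If $i\notin K$, read $K\cap[1,j]$ in the left part and the rest of $K$ in the right part. If $j\notin K$, read $K\cap[i,n]$ in the right part and the rest of $K$ in the left part.
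\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
$\lcs(\calI)\le\omega(G)+3D(S)$.
\end{lemma}

\subsection{Proof of Soundness}
Let $Z=z_1\cdots z_L$ be a common subsequence of $\calI$. For $t\in[L]$, let $p(t)$ and $p'(t)$ be the smallest and the largest position to which an embedding of $Z$ in $S$ sends $t$. Pointwise minima and maxima of strictly increasing maps are strictly increasing, so $p$ and $p'$ are themselves embeddings. Call $t$ \emph{pinned} if $p(t)=p'(t)$, that is, if every embedding of $Z$ in $S$ sends $t$ to $p(t)$.

\begin{clm}\label{clm:pinned}
At most $D(S)$ indices are not pinned.
\end{clm}
\begin{proof}
The pairs $(p(t),p'(t))$ for these indices form a self-matching.
\end{proof}

Call an interval $[t,u]\subseteq[L]$ with $t<u$ a \emph{conflict} if $t$ and $u$ are pinned and the vertices $p(t)$ and $p(u)$ are non-adjacent.

\begin{clm}\label{clm:conflict}
If $[t,u]$ is a conflict, then $S$ has two self-matchings of total size $u-t+1$ that use only positions in $[p(t),p(u)]$.
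\end{clm}
\begin{proof}
Let $i=p(t)$ and $j=p(u)$, and embed $Z$ in $T_{ij}$. Say the first $v$ symbols of $Z$ land in the left part, where $0\le v\le L$. Let $g(w)$ be the position of $S$ whose copy receives $z_w$. Then $g$ is strictly increasing on $[1,v]$ with values in $[1,j]\setminus\{i\}$, and strictly increasing on $[v+1,L]$ with values in $[i,n]\setminus\{j\}$. Consider any $w\in[t,u]$.
\begin{itemize}
\item Suppose $w\le v$. If $g(w)\le p(w)$, then $g(1),\ldots,g(w),p(w+1),\ldots,p(L)$ is an embedding of $Z$ in $S$. It sends the pinned index $t$ to $g(t)\ne i$, which is impossible. Hence $i\le p(w)<g(w)\le j$.
\item Suppose $w>v$. If $g(w)\ge p(w)$, then $p(1),\ldots,p(w-1),g(w),\ldots,g(L)$ is an embedding of $Z$ in $S$. It sends the pinned index $u$ to $g(u)\ne j$, which is impossible. Hence $i\le g(w)<p(w)\le j$.
\end{itemize}
The pairs $(p(w),g(w))$ from the first case form one self-matching, and the pairs $(g(w),p(w))$ from the second case form the other. Either may be empty.
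\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Choose a family $\mathcal F$ of pairwise disjoint conflicts that covers as many indices as possible. The corresponding intervals $[p(t),p(u)]$ are disjoint too, and self-matchings inside disjoint intervals concatenate to a self-matching. So by Claim~\ref{clm:conflict}, $\mathcal F$ covers at most $2D(S)$ indices. By Claim~\ref{clm:pinned}, at least $L-3D(S)$ indices are both pinned and uncovered.

Suppose two such indices $t<u$ formed a conflict. As $t$ and $u$ are uncovered, each member of $\mathcal F$ lies strictly inside $[t,u]$ or is disjoint from it. Adding $[t,u]$ to $\mathcal F$ and removing the members inside it would then cover more indices, a contradiction. Hence $p$ maps the pinned uncovered indices injectively onto a clique, and $L-3D(S)\le\omega(G)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:clique}:} Take $S$ from Lemma~\ref{lem:string} with $\delta=\varepsilon/3$, and apply Lemmas~\ref{lem:complete} and~\ref{lem:sound}.\qed

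\paragraph{Proof of Theorem~\ref{thm:dks}:} An edgeless graph is trivially a NO instance, so assume $\omega=\omega(G)\ge2$. Apply Theorem~\ref{thm:clique} with $\varepsilon=\beta$, pad the strings to length $2n$, and set $\ell=k$. The alphabet has size $O(\beta^{-2})$. A YES instance gives $\lcs(\calI)\ge k$. In a NO instance $\omega<k$, and a set of $k$ vertices containing a maximum clique shows that
\[ \frac{\omega^2}{4}\le\binom{\omega}{2}\le\frac{\gamma^2}{4}\binom k2\le\frac{\gamma^2k^2}{4}. \]
Thus $\omega\le\gamma k$, and $\lcs(\calI)<\gamma k+\beta n=2\gamma\ell$.\qed

\paragraph{Proof of Theorem~\ref{thm:hardness}:} Let $a,b,c$ be as in Theorem~\ref{thm:pcp}. Given a 3-CNF formula $\varphi$, put $N=|\varphi|^{2c}$ and $F=f(N)$, and let $r$ be the least integer with $(a/b)^r\ge2F$. Both $2^r$ and $b^{-r}$ are $F^{O(1)}$, with absolute constants in the exponent. Theorem~\ref{thm:pcp} gives in polynomial time a graph $G$ on $n\le F^{O(1)}\sqrt N$ vertices. Since $F\le N^{o(1)}$, we have $2n\le N$ except for finitely many formulas, which can be decided directly.

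Apply Theorem~\ref{thm:clique} with $\varepsilon=b^r$, pad the strings to length $N$, and set $\ell=\lceil a^rn\rceil$. The alphabet has size $O(b^{-2r})$, which is at most $F^C$ for an absolute constant $C$. If $\varphi$ is satisfiable, then $\lcs(\calI)\ge\ell$. Otherwise $\lcs(\calI)<2b^rn\le a^rn/F\le\ell/F$.\qed

\begin{remark}
The padding above is polynomial and only fixes the length at which $f$ is evaluated. Under ETH one could also make the alphabet small relative to $N$ by padding the instances of~\cite{JL95} to quasi-polynomial length. That is not a polynomial time reduction, and it gives neither Theorem~\ref{thm:hardness} nor Theorem~\ref{thm:dks}.
\end{remark}

\section{Conclusion}
We showed that Multi-LCS over $O(\varepsilon^{-2})$ symbols captures the clique number of an $n$-vertex graph up to an additive error $\varepsilon n$. Both theorems of~\cite{BCK20} follow. Taking $f$ constant in Theorem~\ref{thm:hardness} shows in addition that every constant factor is NP-hard to achieve over some fixed alphabet. In terms of the alphabet, the factor we rule out is $|\Sigma|^{-1/C}$, and we leave open whether it can be pushed to $|\Sigma|^{-1+o(1)}$, matching the trivial algorithm.

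\begin{thebibliography}{99}
\bibitem{AFWZ95} N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity}, 5(1):60--75, 1995.
\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3):501--555, 1998.
\bibitem{AS98} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45(1):70--122, 1998.
\bibitem{BCK20} A.~Bhangale, D.~Chakraborty and R.~Kumar. Hardness of approximation of (Multi-)LCS over small alphabet. In \emph{APPROX/RANDOM}, 2020. arXiv:2006.13449.
\bibitem{CHLSW19} K.~Cheng, B.~Haeupler, X.~Li, A.~Shahrasbi and K.~Wu. Synchronization strings: highly efficient deterministic constructions over small alphabets. In \emph{SODA}, 2019. arXiv:1803.03530.
\bibitem{CK} P.~Crescenzi and V.~Kann, editors. \emph{A compendium of NP optimization problems}, entry Longest Common Subsequence. \url{https://www.csc.kth.se/~viggo/wwwcompendium/node167.html}.
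\bibitem{DS22} D.~Das and B.~Saha. Approximating LCS and alignment distance over multiple sequences. In \emph{APPROX/RANDOM}, 2022. arXiv:2110.12402.
\bibitem{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2):268--292, 1996.
\bibitem{HS17} B.~Haeupler and A.~Shahrasbi. Synchronization strings: codes for insertions and deletions approaching the Singleton bound. In \emph{STOC}, 2017. arXiv:1704.00807.
\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4):439--561, 2006.
\bibitem{JL95} T.~Jiang and M.~Li. On the approximation of shortest common supersequences and longest common subsequences. \emph{SIAM J. Comput.}, 24(5):1122--1139, 1995.
\bibitem{Maier78} D.~Maier. The complexity of some problems on subsequences and supersequences. \emph{J. ACM}, 25(2):322--336, 1978.
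\bibitem{Man17} P.~Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. In \emph{STOC}, 2017. Revised version: arXiv:1611.05991.
\bibitem{WF74} R.~A.~Wagner and M.~J.~Fischer. The string-to-string correction problem. \emph{J. ACM}, 21(1):168--173, 1974.
\end{thebibliography}

\appendix
\section{Derandomization of Lemma~\ref{lem:string}}\label{sec:derand}
If $q\ge n$, use $n$ distinct symbols, so that $D(S)=0$. Otherwise let $X$ be the number of self-matchings of size $d$ in a uniformly random $S\in[q]^n$. We saw that $\mathbb E[X]<1$. Fix $s_1,s_2,\ldots,s_n$ in turn, each time choosing among the $q$ symbols one that minimizes the conditional expectation of $X$. This expectation never increases, so the final string has $X=0$.

It remains to compute the expectation once $s_1,\ldots,s_m$ are fixed. For $x<y$, let $\pi(x,y)$ be $1/q$ if $y>m$, and the indicator of $s_x=s_y$ if $y\le m$. For $x\ge y$ let $\pi(x,y)=0$. Revealing the remaining symbols from left to right shows that a chain is a self-matching with probability $\prod_h\pi(x_h,y_h)$. So the conditional expectation equals $\sum_{x,y}W_d(x,y)$, where
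\[ W_1(x,y)=\pi(x,y),\qquad W_{h+1}(x,y)=\pi(x,y)\sum_{x'<x,\;y'<y}W_h(x',y'). \]
There are at most $n^3$ values $W_h(x,y)$, and each $q^hW_h(x,y)$ is an integer at most $4^nq^n$. The computation therefore takes time $\poly(n)$.\qed

\end{document}
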